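\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hypo}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\T{\mathcal{T}}
\def\X{\mathcal{X}}
\def\HH{\mathcal{H}}
\def\G{\Gamma}
\def\Om{\Omega}
\def\bO{\bar{\Omega}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\la{\langle}
\def\ra{\rangle}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGaL}{P\Gamma L}
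\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PX}{PX}
\DeclareMathOperator{\sym}{Sym}
\begin{document}
\title[Edge-transitive bicirculants]{A classification of the edge-transitive bicirculants with an inner edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bicirculant is a graph with a semiregular cyclic group $C$ of automorphisms having two orbits. An edge is inner if it lies within one of these orbits. We classify the connected edge-transitive bicirculants having an inner edge, with no restriction on the valency, the order, or the subgraphs induced by the orbits. Once twin vertices and complete direct factors are removed, the automorphism group normalises an explicit permutation group. This group is of Praeger--Xu type, is of Paley type, or belongs to one of ten further families, in each of which a subgroup of $C$ of index at most $12$ is normal. In particular, the core-free graphs that remain have $10$, $16$ or $24$ vertices.
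\end{abstract}

\section{Introduction}

Throughout, groups and graphs are finite and graphs are simple. By a {\em bicirculant} we mean a graph $\G$ of order $2n$ together with a semiregular cyclic group $C=\la\rho\ra\le\aut(\G)$ of order $n$. We call an edge {\em inner} if its ends lie in the same $C$-orbit. The bicirculants without inner edges are the cyclic Haar graphs, which are Cayley graphs of dihedral groups. This paper is about all the others. They include the generalised Petersen, Rose Window, Taba\v{c}jn and Nest graphs, in which one orbit induces a cycle and the valency is $3$, $4$, $5$ and $6$, respectively.

Edge-transitive bicirculants have mostly been studied one valency at a time. They are known for valency $3$ \cite{FGW,P}, valency $4$ \cite{KKM,KKMW} and valency $5$ \cite{AHK,AHKOS}. For valency $6$, Jajcay et al.~\cite{JMSV} asked for the edge-transitive Nest graphs. Those of twice odd order were found by Kov\'acs and Ruff~\cite{KR}. Kov\'acs~\cite{K} then showed that there are four core-free ones, of orders $10$, $16$, $16$ and $24$, and treated the rest in~\cite{K23}. For arbitrary valency, Devillers et al.~\cite{DGJ} determined the basic normal quotients of arc-transitive bicirculants, and Jin~\cite{Jin} studied the $2$-arc-transitive case.

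The model for a general answer is the theorem of Kov\'acs~\cite{K04} and Li~\cite{Li} on circulants. It says that a connected arc-transitive circulant is complete, or has twin vertices, or has a complete direct factor, or has a normal regular cyclic group. We prove the corresponding theorem for bicirculants with an inner edge. Two definitions are needed. The first extends a family of Praeger and Xu~\cite{PX}.

\begin{defi}
Let $n$ be even, let $m\ge3$ divide $n/2$, and let $S\subseteq 1+m\Z_n$. The graph $\PX(n,m,S)$ has as vertices the pairs $(x,y)\in\Z_n^2$ with $x-y\in\{0,n/2\}$, and $(x,y)$ is joined to $(x',y')$ whenever $x'-y\in S$. Here $\rho$ adds $(1,1)$. For $i\in\Z_m$, the automorphism $\sigma_i$ adds $n/2$ to $y$ if $y\equiv i$, and adds $n/2$ to $x$ if $x\equiv i+1\pmod m$.
\end{defi}

\begin{defi}
For an odd prime power $q$, let $\Lambda_q$ be the set of non-zero vectors of $\F_q^2$ taken modulo non-zero square scalars. Given $C\le G\le\aut(\G)$, a {\em Paley subgroup with parameter $q$} is a normal subgroup of $G$ that lies in the normal closure of $C$, is an image of $\SL(2,q)$, and acts on each of its orbits as on $\Lambda_q$.
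\end{defi}

Recall that the {\em core} of $C$ in $G$ is the largest subgroup of $C$ that is normal in $G$.

\begin{thm}\label{main}
Let $\G$ be a connected bicirculant with an inner edge, and let $G\le\aut(\G)$ be edge-transitive and contain $C$. Let $Z$ be the core of $C$ in $G$, and put $h=|C:Z|$. Then one of the following holds.
\begin{enumerate}[{\rm (a)}]
\item $\G$ is complete, or $\G\cong\Sigma[\overline K_b]$ with $b\ge2$, or $\G\cong K_b\times\Sigma$ with $b\ge4$. Here $\Sigma$ is connected and edge-transitive, and is a circulant or a bicirculant with an inner edge.
\item $\G\cong\PX(n,m,S)$, and $G$ has a normal subgroup $W\le\la\sigma_i: i\in\Z_m\ra$ with orbits of length $4$. Either $W\la\rho^m\ra\lhd G$ and $h\in\{m,2m\}$, or $m$ is odd, $G$ has a Paley subgroup with parameter $q$, and $h=m(q+1)$.
\item $G$ has a Paley subgroup with parameter $q$ and $h\in\{(q+1)/2,\,q+1\}$, or $G$ has two Paley subgroups with parameters $q,q'$ and $h=(q+1)(q'+1)/2$.
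\item $G$ has a normal subgroup $R$ as in Table~1.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\footnotesize
\begin{tabular}{cllcll}
\hline
Row & $R$ & Orbit length & $h$ & $|Z|$ & Example\\
\hline
1 & $\Z_{2^k}\times\Z_2$, $Q_8$, modular $2$-group & $|R|$ & $2$ & & Section~\ref{sec:ex}\\
2 & $D_8\circ\Z_4$ (order $16$) & $8$ & $3$ & $0 \bmod 4$ & Section~\ref{sec:ex}\\
3 & $A_4$, $\SL(2,3)$ & $|R|$ & $4$ & $0\bmod 3$ & $GP(12,5)$\\
4 & $A_5$, $\SL(2,5)$ & $10,20,40$ & $5$ & & Petersen graph\\
5 & $\PSL(3,2)$ & $42$ & $7$ & $0\bmod 3$ & Section~\ref{sec:ex}\\
6 & $2^{1+4}_+$ & $8$ & $4,6,12$ & $2\bmod4$ & $24$-cell\\
7 & $2^{1+6}_+$ & $16$ & $8$ & even & Hadamard graph\\
8 & $\Z_2^4$, $\Z_4^2$ & $16$ & $8$ & odd & Shrikhande graph\\
9 & $\Z_2^3$; $\Z_2^4$ & $4$ & $8$; $12$ & odd & $\mathcal N(12;2,4,8;5)$\\
10 & $2.M_{12}$ & $24$ & $12$ & even & Hadamard graph\\
\hline
\end{tabular}
\medskip
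\caption{The families in part (d).}
\end{table}

\begin{rem}
Parts (b)--(d) play the role of the normal circulants in \cite{K04,Li}. Let $H\lhd G$ be the product of $Z$ and the normal subgroups named in the relevant part. It has $m$ orbits in (b), at most two in (c), and at most six in (d). The edge set of $\G$ is the orbit of a pair $\{\al,\al^c\}$, $c\in C$, under a transitive group lying between $HC$ and the normaliser of $H$ in the symmetric group. Conversely, every such orbit defines an edge-transitive bicirculant with an inner edge. In row 1, for instance, $H$ is regular and $\G$ is a Cayley graph of $H$ with connection set $\{x,x^{-1}\}^A$ for some $A\le\aut(H)$.

The cases of the theorem may overlap, and we do not determine the isomorphisms among the resulting graphs.
\end{rem}

Inspecting $h$ and $|Z|$ gives two consequences. The first shows that the orders found in \cite{K} for Nest graphs are the only ones in any valency. The second removes the cycle condition from the setting of \cite{KR}.

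\begin{cor}\label{cor}
In Theorem~\ref{main}, suppose that {\rm (a)} does not hold.
\begin{enumerate}[{\rm (1)}]
\item If $C$ is core-free in $G$, then $\G$ has $10$, $16$ or $24$ vertices.
\item If $n$ is odd, then $G$ has a transitive normal subgroup $A_5\times\Z_{n/5}$ or $\PSL(3,2)\times\Z_{n/7}$.
\end{enumerate}
\end{cor}

From \cite{K,KR} we take the division of block systems into cyclic and non-cyclic ones, and the application of M\"uller's theorem to a minimal block. Those papers then use the valency and a computer search. We use instead the existence of an inner edge and the absence of twins. The first makes the normal closure of $C$ transitive, and the second restricts its normal subgroups. The proof depends on the classification of finite simple groups through Theorem~\ref{JM}, and needs no computer.

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:comp} finds the quasisimple subnormal subgroups, and Section~\ref{sec:cyc} shows that cyclic blocks come from the core. Blocks of size $2$, $4$, $8$ and $16$ are studied in Section~\ref{sec:small}. Theorem~\ref{main} is proved in Section~\ref{sec:proof}, and examples follow in Section~\ref{sec:ex}.

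\section{Preliminaries}\label{sec:prelim}
\subsection{Graph theory}

Two distinct vertices are {\em twins} if they have the same neighbours. We write $\Sigma[\overline K_b]$ for the lexicographic product and $\times$ for the direct product.

A block system of a transitive $G$-set is {\em non-trivial} if its blocks have more than one point; we allow a single block. It is {\em minimal} if it is minimal among the non-trivial ones. Its {\em local group} is the group induced on a block by the block's stabiliser. The set of orbits of $N$ on $\Om$ is denoted by $\Om/N$.

\begin{lem}\label{basic}
Let $\G$ be connected, let $G$ be transitive on its vertex set $\Om$ and on its edges, and let $\{\al,\be\}$ be an edge.
\begin{enumerate}[{\rm (1)}]
\item A $G$-equivariant map on $\Om$ with equal values at $\al$ and $\be$ is constant.
\item If the blocks containing $\al$ and $\be$ in a non-trivial block system are completely joined, then $\G$ has twins. This happens if $1\ne N\lhd G$ and $N_\al$ is transitive on $\be^N$.
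\item Let $L\lhd G$ be $2$-transitive on its orbits, which have length $b\ge4$, and let all the stabilisers $L_\ga$ be conjugate in $L$. Then $\G\cong K_b$ or $\G\cong K_b\times\Sigma$, where $\Sigma$ is the quotient graph on $\Om/L$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (1) and (2) follow from edge-transitivity and connectedness. In (3), the map $\ga\mapsto(L_\ga,\ga^L)$ identifies $\Om$ with a product of two sets. By (1), adjacent vertices differ in the first coordinate, and also in the second unless $L$ is transitive. Now apply $2$-transitivity.
\end{proof}

Suppose that a transitive group $G$ contains a semiregular cyclic group $C$ with two orbits. As in \cite{KR}, a block system is {\em cyclic} if each block lies in a $C$-orbit. In that case its blocks are the orbits of a subgroup of $C$. Otherwise $C$ is transitive on the blocks, and the stabiliser in $C$ of a block has two orbits on it. In both cases all blocks have the same stabiliser in $C$. Hence $C$ induces on the set of blocks a semiregular group with at most two orbits.

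\subsection{Group theory}

\begin{thm}\label{JM}
{\rm (\cite[Theorem~3]{J}, \cite[Theorem~3.3]{M})}
Let $P$ be a primitive group of degree $k$ containing a semiregular cyclic group $D$ with at most two orbits. Then one of the following holds.
\begin{enumerate}[{\rm (1)}]
\item $k$ is prime and $P\le\AGL(1,k)$, or $k=4$ and $P\ge A_4$.
\item $D$ has two orbits, and either $k=8$ and $P=\AGL(3,2)$, or $k=16$ and $P$ is affine.
\item $P$ is almost simple. Its socle $T$ is $A_5$ with $k=10$, or one of the following $2$-transitive groups: $A_k$; $\PSL(d,q)$ on points or hyperplanes; $\PSL(2,11)$ with $k=11$; a Mathieu group $M_k$.
\end{enumerate}
\end{thm}

\begin{lem}\label{singer}
Let $T=\PSL(d,q)$ act projectively in Theorem~\ref{JM}(3), with $(d,q)\ne(2,8)$. Then $D$ lies in a Singer subgroup. If $d\ge3$, then no automorphism of $T$ interchanging points and hyperplanes centralises $D$.
\end{lem}
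\begin{proof}
Write $q=p^e$. For transitive $D$ the first claim is \cite[Corollary~2]{J}. Otherwise $p$ is odd. If $de=2$, a generator of $D$ is a fixed-point-free element of $\PGL(2,p)$, and the claim is clear. If $de>2$, then $D$ has an element whose order is a primitive prime divisor of $p^{de}-1$. This prime exceeds $de$, so the element lies in $\PGL(d,q)$, and its centraliser in $\PGaL(d,q)$ is a Singer subgroup.

For $d\ge3$ the Singer subgroup containing $D$ is unique. An automorphism that normalises it and interchanges points and hyperplanes acts on it as $x\mapsto x^{-p^i}$. If it centralises $D$, then $|D|$ divides $p^i+1$ for some $0\le i\le de/2$. But $|D|>q^{d/2}+1$, since $|D|=q^2+q+1$ for $d=3$, and $2|D|\ge(q^d-1)/(q-1)$ for $d\ge4$.
\end{proof}

\begin{lem}\label{lin}
Let $V$ be an $\F_2M$-module, and let $\X$ be a set of maximal submodules with zero intersection. Suppose that all members of $\X$ are totally isotropic for a non-zero $M$-equivariant alternating bilinear map on $V$. Then $V=X\oplus X'$ for any distinct $X,X'\in\X$.
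\end{lem}
\begin{proof}
The radical lies in every member of $\X$, since otherwise $V$ would be totally isotropic. So the radical is zero. It contains $X\cap X'$ because $V=X+X'$.
\end{proof}

We also recall the hyperbolic quadratic space of dimension $4$ over $\F_2$. Its six totally singular planes form two {\em rulings} of three planes. Each ruling partitions the non-zero singular vectors, and planes from different rulings meet non-trivially. The isometries preserving both rulings form $S_3\times S_3$, and those fixing a given non-singular vector form $\Z_2\times S_3$.

\section{The core and the components}\label{sec:comp}

The following is assumed until the end of Section~\ref{sec:proof}.

\begin{hypo}
$\G$, $C$, $G$, $Z$ and $h$ are as in Theorem~\ref{main}, and part {\rm (a)} fails. The vertex set is $\Om$, the pair $\{\al,\be\}$ is an edge, and $K=\la C^G\ra$.
\end{hypo}

Since $\G$ has both inner and non-inner edges, $G$ does not preserve the partition into $C$-orbits. Hence $K$ is transitive and $h\ge2$. Every conjugate of $C$ contains $Z$, so $K$ centralises $Z$.

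The quotient of $\G$ by a block system with edgeless blocks is a circulant or a bicirculant with an inner edge. As (a) fails, $\G$ has no twins and $G$ has no subgroup as in Lemma~\ref{basic}(3). Put $\bO=\Om/Z$, a set of size $2h$.

\begin{lem}\label{ker}
If $g\in C_G(Z)$ fixes $\al$ and the set $\be^Z$, then it fixes $\be$. The kernel of $C_G(Z)$ on $\bO$ is $Z$.
\end{lem}
\begin{proof}
Let $\be^g=\be^y$ with $y\in Z$. Then $\la y\ra\lhd G$, and its orbits through $\al$ and $\be$ are completely joined. So $y=1$. An element of the kernel can be multiplied by an element of $Z$ so as to fix $\al$. It then fixes every vertex by connectedness.
\end{proof}

Thus $\bar K=K/Z$ is faithful on $\bO$. Bars denote images in $\bar K$, and we abbreviate the stabiliser of $\ga^Z$ in $\bar N$ to $\bar N_\ga$. A subgroup of $\bar K$ is {\em invariant} if $G$ normalises it. By the definition of $Z$, no non-trivial subgroup of $\bar C$ is invariant.

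Let $Z_2$ be the Sylow $2$-subgroup of $Z$. Let $z$ and $w$ be the involutions of $Z$ and $\bar C$, when they exist. For an invariant $2$-subgroup $\bar N$, we write $N$ for the Sylow $2$-subgroup of its preimage. Then $N\lhd G$, $N/Z_2\cong\bar N$ and $N_\ga\cong\bar N_\ga$. If $\bar N$ is elementary abelian and $|Z|$ is even, then
\begin{equation}\label{form}
f:\bar N\to Z_2/Z_2^2\cong\F_2,\qquad f(\bar x)=x^2Z_2^2,
\end{equation}
is a $G$-invariant quadratic form that vanishes on every $\bar N_\ga$. It is linear if $|Z_2|\ge4$, because $N'\le\la z\ra$. Since $C$ is cyclic, $f(w)=1$ whenever $w\in\bar N$.

\begin{lem}\label{det}
Let $L\le K$ be normal in $G$ and an image of $\SL(2,q)$, $q\ge3$. Suppose that it acts on each orbit as on $(\F_q^2\setminus\{0\})/\Theta$, where $\Theta$ is a proper subgroup of $\F_q^*$. Then $L$ is a Paley subgroup and its orbits are non-cyclic. The fibres of these orbits over the projective line are cyclic blocks of size $2$.
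\end{lem}
\begin{proof}
View the projective line $\Delta$ as the set of Borel subgroups of $L$, so that $\Om$ maps equivariantly onto $\Delta$. Take the edge to be inner, say $\be=\al^c$. Put $B=\al^L$, and let $D$ be the stabiliser of $B$ in $C$.

The group $C$ acts on $\Delta$ within a Singer subgroup. This is clear for $q=3$, and Lemma~\ref{singer} covers all other $q\ne8$. For $q=8$, the group $D$ is regular on the $63$ points of $B$. Its subgroup of order $7$ centralises $L$ and so consists of the scalars. Thus $D$ acts linearly, and the claim follows.

Identify $B$ with $\F_{q^2}^*/\Theta$ accordingly. The centraliser of $L$ in $\sym(B)$ consists of scalars. Hence $D$ acts on $B$ as multiplication by a subgroup $E\ge\Theta$ of index at most $2$ in $\F_{q^2}^*$. Choose $s\in\F_{q^2}^*$ inducing the same automorphism of $L$ as $c$, and label $B^c$ by $y\mapsto(ys^{-1})^c$. Then $L$ and $D$ act on $B^c$ by the same formulas as on $B$.

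By Lemma~\ref{basic}(1), adjacent vertices are given by independent vectors. So the edges from $B$ to $B^c$ are defined by a condition $\det(x,y)\in\mathcal D$, where $\mathcal D\subseteq\F_q^*$. The set $\mathcal D$ is invariant under the group $\Theta_1$ generated by $\Theta$ and the norms of the elements of $E$. Vertices in one $\Theta_1$-class are twins by Lemma~\ref{basic}(2), so $\Theta_1=\Theta$.

The norm map is onto $\F_q^*$. Hence $E$ has index $2$, $q$ is odd, and $\Theta$ is the group of squares. Finally $\F_q^*\le E$, so the fibres are cyclic.
\end{proof}

A {\em component} is a quasisimple subnormal subgroup.

\begin{lem}\label{comp}
Let $L$ be a component of $K$. Then $L\lhd G$, its orbits are non-cyclic, and one of the following holds.
\begin{enumerate}[{\rm (1)}]
\item $L$ is a Paley subgroup.
\item $L/Z(L)\cong A_5$, and $\Om$ maps equivariantly onto the set of its ten subgroups $S_3$.
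\item $L\cong\PSL(3,2)$, and the $L_\ga$ form one conjugacy class of subgroups $\Z_2^2$.
\item $L\cong2.M_{12}$, $L_\ga\cong M_{11}$, and $\Om$ maps equivariantly onto the set of the $24$ subgroups $M_{11}$ of $M_{12}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $L^*=\la L^G\ra$. Choose a block system that is maximal among those properly refining $\Om/L^*$, and call its blocks {\em fibres}. For an $L^*$-orbit $B$, let $\Delta_B$ be the set of fibres in $B$. Let $D$ and $D_1$ be the stabilisers in $C$ of $B$ and of a fibre $F$.

\step{Step 1. $L$ is normal in $G$.}

Theorem~\ref{JM} applies to the primitive group induced on $\Delta_B$. As $L^*$ is a central product of quasisimple groups, case (3) holds. Exactly one conjugate $L_B$ of $L$ acts non-trivially on $\Delta_B$, and it induces the socle $T$.

The group $D_1$ fixes all fibres. So it centralises every $L_B/Z(L_B)$, and hence $L^*$. It has at most two orbits on $F$. Therefore:
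\begin{quote}
$(*)$ the subgroup $H$ of $L^*$ fixing each $D_1$-orbit in $F$ has index at most $2$ in the stabiliser of $F$, and $H'$ fixes $F$ pointwise.
\end{quote}
In particular, the conjugates of $L$ other than $L_B$ fix $B$ pointwise. If $L^*\ne L$, then adjacent orbits have different groups $L_B$, and Lemma~\ref{basic}(2) gives twins. So $L^*=L$.

\step{Step 2. If the $T$-sets $\Delta_B$ are not all equivalent, then {\rm (4)} holds.}

In this case $T$ is $A_6$, $\PSL(2,11)$, $M_{12}$ or $\PSL(d,q)$ with $d\ge3$, and there are two classes of actions. Adjacent orbits lie in different classes. An inner edge shows that $\rho$ interchanges the classes, while it centralises $D$.

For $\PSL(d,q)$ this contradicts Lemma~\ref{singer}. For $\PSL(2,11)$ it fails because a subgroup of order $11$ is self-centralising in $\PGL(2,11)$. For $A_6$ it fails because no element of order $3$ is fixed-point-free in both actions. So $T=M_{12}$. A point stabiliser of one action is transitive in the other, so $|F|=1$ would give twins. By $(*)$ we get (4). The orbits are non-cyclic since $M_{12}$ has no $12$-cycle.

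\step{Step 3. The case of equivalent $T$-sets.}

If $T=A_5$ has degree $10$, then (2) holds, and the orbits are non-cyclic since $S_5$ has no element of order $10$. So let $T$ be $2$-transitive. Then $|F|>1$ by Lemma~\ref{basic}(3). Let $P_\ga$ be the stabiliser in $L$ of the fibre containing $\ga$. Then $P_\al\ne P_\be$. We take $\al\in F$, and regard $A_5$ of degree $5$ as $\PSL(2,4)$.

Suppose that the action of $T$ is not projective. By $(*)$, $P_\al$ is not perfect. From the known covering groups (see \cite{Atlas}), $L$ is $3.A_6$, $6.A_6$, $M_{11}$ or $2.M_{12}$, and $L_\ga=P_\ga'$ has index $18$, $18$, $22$ or $24$. In each of these actions, a point stabiliser is transitive on the points outside its fibre. So adjacent fibres are completely joined, a contradiction.

Now let $T=\PSL(d,q)$, of characteristic $p$. If $p\nmid|L:H|$, then transfer gives $O_p(Z(L))\le H'$. Otherwise $p=2=|P_\al:H|$, which forces $T=\PSL(3,2)$. The same inclusion holds then, since $H'=Q_8$ when $L=\SL(2,7)$. Thus $O_p(Z(L))$ fixes a vertex and is trivial. The exceptional Schur multipliers are $p$-groups, so $L$ is an image of $\SL(d,q)$.

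The group $P_\al$ is an image of $U\rtimes\GL(d-1,q)$, where $U\cong\F_q^{d-1}$. Suppose first that $U\rtimes\SL(d-1,q)$ fixes $F$ pointwise. Then each orbit consists of the non-zero vectors modulo a group of scalars. For $d\ge3$, adjacent fibres are completely joined, since $\SL(d,q)$ is transitive on independent pairs of vectors. For $d=2$, Lemma~\ref{det} gives (1). By $(*)$, the only other possibilities have $(d,q)=(3,2)$, $(3,3)$ or $(2,5)$.

Let $d=3$. Then $U\le L_\al$, and $P_\al$ acts on $F$ through its quotient $S_3$. Either $|F|=6$, or $q=|F|=2$. A non-trivial element of $U\cap P_\be$ maps to an element of order $q$ in the quotient $S_3$ of $P_\be$, and the same holds with $\al,\be$ interchanged. For $q=3$, adjacent half-fibres are therefore completely joined. For $q=|F|=2$, so are adjacent fibres. This leaves (3), where $D_1$ has two orbits on $F$.

Finally let $(d,q)=(2,5)$, with $U$ acting non-trivially on $F$. Then $H=U\times Z(L)$ has index $2$ in $P_\al$, and $L$ is regular on $B$. So $D_1$ has two orbits on $F$ and has order divisible by $5$, while $D$ is transitive on $\Delta_B$. A generator of $D$ thus induces an outer automorphism of $L$. It then also induces an outer automorphism of the centraliser of $L$ in $\sym(B)$, which is isomorphic to $L$ and contains $D_1$. But no outer automorphism of $A_5$ centralises an element of order $5$.
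\end{proof}

\section{Cyclic blocks}\label{sec:cyc}

We first note how components arise. Suppose that an invariant subgroup $\bar M$ acts non-trivially on a quotient $G$-set of $\bO$, and fixes every block of a minimal block system with almost simple local group. A minimal invariant subgroup of the induced group is then a product of non-abelian simple groups. If its preimage in $\bar M$ centralises the kernel of the action, it lifts to a product of components of $K$. We call this the {\em lifting argument}.

\begin{lem}\label{up}
Let $\A$ be a block system of $\bO$ with blocks of $2$-power size, possibly $1$. Let $\B$ be a minimal block system of the $G$-set $\A$, with blocks of size $k$. Let $\bar D\le\bar C$ have the blocks of $\B$ as its orbits on $\A$, and put $\bar M=\la\bar D^G\ra$. Suppose that the kernel $\bar M_0$ of $\bar M$ on $\A$ is a central $2$-subgroup of $\bar M$.

Then $k\in\{2,4\}$, or $K$ has a component whose orbits on $\A$ are the blocks of $\B$. If $k=2$, then $\bar M=\bar D\bar M_0$.
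\end{lem}
\begin{proof}
The last assertion is clear. By Theorem~\ref{JM}, the lifting argument and Lemma~\ref{comp}, it remains to exclude a local group inside $\AGL(1,p)$ with $k=p$ odd.

In that case $\bar M/\bar M_0$ is an elementary abelian $p$-group. So $\bar M$ has an invariant elementary abelian Sylow $p$-subgroup $\bar P$. It has orbits of length $p$ and meets $\bar C$ non-trivially. Let $P$ be the Sylow $p$-subgroup of its preimage.

If $p\nmid|Z|$, then $P$ is semiregular by Lemma~\ref{basic}(1),(2). If $p$ divides $|Z|$, then $x\mapsto x^p$ induces a homomorphism $\bar P\to Z/Z^p$, which is non-zero because $C$ is cyclic. Its kernel contains, and hence equals, every $\bar P_\ga$. So $\bar P$ is semiregular in both cases. Then $\bar P\le\bar C$, a contradiction.
\end{proof}

The following notation will be used for $k=4$. Suppose that $c\in C$ acts as a $4$-cycle on each block of a minimal block system of some quotient $G$-set. Then $\la c^G\ra$ induces $S_4$ on each block. Let $V$ be a $G$-invariant group of permutations of this set that contains $c^2$ and induces the Klein group on each block. As a $\la c^G\ra$-module, $V$ is a direct sum of $2$-dimensional irreducible modules, on each of which $c$ has order $2$. The kernels $X_\ga$ of $V$ on the blocks are maximal submodules with zero intersection. We write $\X$ for the set of these kernels.

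\begin{lem}\label{S4}
Let $A\lhd G$ with $Z\le A\le K$. Let $c\in C$ act as a $4$-cycle on each block of a minimal block system of $\Om/A$, and put $M=\la c^G\ra A$. Suppose that $A$ is central in $M$ and is the kernel of $M$ on $\Om/A$. Suppose also that $A=\la c^4\ra\times A_\al A_\be$, and that $|A|$ is odd or $c^4$ has even order. Then $M'$ is a Paley subgroup with parameter $3$.
\end{lem}
\begin{proof}
Take $V=O_2(M/A)$, and suppose that $X_\al\ne X_\be$. If $|A|$ is odd, then $V$ lifts to a normal subgroup of $G$, which gives twins.

Otherwise squaring defines an $M$-invariant quadratic form $f$ on $V$, with values in $A/A^2A_\al A_\be\cong\F_2$. It vanishes on $X_\al$ and $X_\be$, and $f(c^2)=1$. Let $b$ be its polar form. The vector $c^2\in V$ is fixed by $c$, so it equals $x+x^c$ for some $x\in V$. Write $x=x_1+x_2$ with $x_1\in X_\al$ and $x_2\in X_\be$. As $c$ has order $2$ on $V$,
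$$
f(c^2)=b(x,x^c)=b(x_1,x_2^c)+b(x_2,x_1^c)=0,
$$
a contradiction.

So all $X_\ga$ are zero, and $M/A\cong S_4$. Hence $M'\cong A_4$ or $\SL(2,3)$. Since $M_\ga$ maps onto $S_3$, the stabiliser of $\ga$ in $M'$ has order $3$. Lemma~\ref{basic}(3) excludes $A_4$.
\end{proof}

\begin{prop}\label{cyc}
Every cyclic block of $\Om$ lies in a $Z$-orbit. Consequently, if $\bO$ maps equivariantly onto a $G$-set on which $C$ is intransitive, then this map is a bijection.
\end{prop}
\begin{proof}
Otherwise $\bO$ has a minimal block system that is cyclic. Apply Lemma~\ref{up} with $\A$ trivial. If $k=2$, then $\bar D$ is invariant, which is impossible. If $k=4$, then Lemma~\ref{S4} with $A=Z$ gives a Paley subgroup with cyclic orbits, against Lemma~\ref{det}. A component with cyclic orbits contradicts Lemma~\ref{comp}. For the second statement, note that the fibres of such a map are cyclic blocks.
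\end{proof}

\begin{cor}\label{spor}
If $K$ has a component $L$ that is not a Paley subgroup, then row $4$, $5$ or $10$ of Table~1 holds with $R=L$.
\end{cor}
\begin{proof}
The groups $S_5$ and $\aut(M_{12})$ have no elements of order $10$ and $24$, respectively. So in cases (2) and (4) of Lemma~\ref{comp}, Proposition~\ref{cyc} gives $h=5$ and $h=12$. In (2), the preimage of $S_3$ in $L$ induces a cyclic group on the $Z$-orbit it fixes. This group has order $1$, $2$ or $4$, which gives the orbit lengths. In (4) we have $Z(L)\le Z$.

In case (3), the half-fibres have size $3$ and so are cyclic blocks. They are therefore the orbits of a subgroup $Y\le Z$ of order $3$. The stabilisers $(L\times Y)_\ga$ are graphs of epimorphisms $A_4\to Y$, and they form a class of $14$ subgroups. The group $C$ permutes them through $\aut(L)$, which has no element of order $14$. So $h=7$.
\end{proof}

\begin{cor}\label{odd}
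Suppose that $K$ has no component. Let $\bar P$ be an abelian invariant $2$-subgroup with an odd number of orbits on $\bO$. Suppose that $\bar P$ contains every element of $C_{\bar K}(\bar P)$ fixing all these orbits, and that the odd part of $\bar C$ centralises $\bar P$. Then $\bar P$ is transitive.
\end{cor}
\begin{proof}
Otherwise apply Lemma~\ref{up} to a minimal block system of $\bO/\bar P$, taking for $\bar D$ the odd part of the stabiliser of a block. Here $k$ is odd, a contradiction.
\end{proof}

\section{Small blocks}\label{sec:small}

By Proposition~\ref{cyc}, all non-trivial block systems of $\bO$ are non-cyclic. A system $\T$ with blocks of size $2$ defines an involution $\tau$ of $\bO$, which commutes with $G$ and interchanges the $C$-orbits. There is at most one such system, since the product of two such involutions would have cyclic blocks as its orbits.

\begin{lem}\label{two}
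Suppose that $\T$ exists and that the kernel $\bar N$ of $\bar K$ on $\T$ has order greater than $2$. Then $|Z|$ is even and one of the following holds.
\begin{enumerate}[{\rm (1)}]
\item $N$ is abelian, and $\G\cong\PX(n,m,S)$ for a suitable generator $\rho$ of $C$. The group $W=\{x\in N:x^2=1\}$ lies in $\la\sigma_i:i\in\Z_m\ra$, has orbits of length $4$, maps onto $\bar N$, and equals $\la z\ra\times W_\al W_\be$. There are $m$ stabilisers $W_\ga$, which $\rho$ permutes cyclically, and $\rho^m$ centralises $W$.
\item Row $2$ of Table~1 holds.
\item The map $\ga\mapsto N_\ga$ takes four values and separates the two points of each block of $\T$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $\bar N$ is elementary abelian, and $\bar N_\al$, $\bar N_\be$ are distinct hyperplanes. So $N=Z_2N_\al N_\be$, and $|Z|$ is even by Lemma~\ref{basic}(2).

\step{Case 1. $N$ is non-abelian.}

Lemma~\ref{lin}, applied to the commutator map with $M=1$, gives $|\bar N|=4$. The groups $N_\ga$ have order $2$ and form two or three $N$-classes of size $2$. Two classes give (3).

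Three classes generate $R\cong D_8\circ\Z_4$, with $Z(R)\le Z$. The automorphisms of $R$ centralising $Z(R)$ form $S_4$, so $C$ is intransitive on the six groups $N_\ga$. Proposition~\ref{cyc} gives (2).

\step{Case 2. $N$ is abelian.}

Here $W=\la z\ra W_\al W_\be$ has orbits of length $4$. Let $\ell_\ga$ be the pair of hyperplanes of $W$ that contain $W_\ga$ but not $z$. As there are no twins, $W_\al W_\be\ne W$. So $W_\al W_\be$ is the unique common member of $\ell_\al$ and $\ell_\be$. Thus the pairs $\ell_\ga$ are the edges of a connected graph $Y$ with more than one edge, and $C$ is transitive on these edges.

Suppose that $C$ has two orbits on the vertices of $Y$. By connectedness their sizes are coprime, so they are different and $G$ preserves both orbits. The map sending $\ga$ to the member of $\ell_\ga$ in the orbit of $W_\al W_\be$ is constant by Lemma~\ref{basic}(1). Then $W_\al W_\be\lhd G$, which gives twins.

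So $C$ is vertex-transitive on $Y$, and $Y$ is a cycle $u_0,\ldots,u_{m-1}$ with $m\ge3$. Choose $\rho$ so that $u_i^\rho=u_{i+1}$. The $u_i$ have trivial intersection, so $\rho^m$ centralises $W$. Also $m$ divides $n/2$, since $z$ is central.

If $\ell_\ga=\{u_{i-1},u_i\}$, let $\ga^-$ and $\ga^+$ be the orbits of $\ga$ under $u_{i-1}$ and $u_i$. This gives two partitions of $\Om$ into pairs. The group $C$ is regular on each, since the stabiliser of a $W$-orbit in $C$ is $\la z\ra$ and $z$ moves every pair. Label both partitions by $\Z_n$, starting from one vertex with $i=0$. Then $\ga\mapsto(\ga^-,\ga^+)$ identifies $\Om$ with $\{(x,y):x-y\in\{0,n/2\}\}$. An element $v\in W$ acts as the product of the $\sigma_i$ with $v\notin u_i$.

If $\ell_\al=\{u_{i-1},u_i\}$ and $\ell_\be=\{u_i,u_{i+1}\}$, then applying $W_\al W_\be$ shows that $\al^+$ and $\be^-$ are completely joined. As $C$ preserves adjacency, we obtain (1).
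\end{proof}

Call a block system $\B$ of $\bO$ with blocks of size $4$ {\em admissible} if
\begin{enumerate}[{\rm (i)}]
\item $\B$ is minimal, or
\item the kernel of $\bar K$ on $\T$ is $\la\tau\ra$, the group $\la w,\tau\ra$ is invariant, and $\B$ is its set of orbits.
\end{enumerate}
In the next three lemmas $\B$ is admissible, and $\bar N$ is the group of all elements of $\bar K$ that act on every block as an element of the Klein group. It contains $w$ and is transitive on each block. An invariant subgroup of $\bar N$ that is intransitive on a block is trivial in case (i), and lies in $\la\tau\ra$ in case (ii). We write $\X$ for the set of the subspaces $X_\ga=\bar N_\ga$. They have codimension $2$, and $C$ permutes them transitively. Let $C_\X$ be the kernel of this action.

\begin{lem}\label{four}
If $|\bar N|>4$, then $C_\X$ centralises $\bar N$. Moreover, either row $6$ of Table~1 holds, or $|Z|$ is odd and $(|\X|,|\bar N|)=(4,8)$ or $(6,16)$.
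\end{lem}
\begin{proof}
We have $X_\al\ne X_\be$.

\step{Case 1. $|Z|$ is odd.}

As there are no twins, $X_\al+X_\be$ is a hyperplane. Let $\HH$ be its $G$-orbit. Suppose that each $X\in\X$ lies in $k$ members of $\HH$, and that each member of $\HH$ contains $r\ge2$ members of $\X$.

If $k=1$, then $X_\al+X_\be$ is invariant by Lemma~\ref{basic}(1). It has order at least $4$ and is intransitive on a block, which is impossible. So $k=3$ in case (i). In case (ii), $k=2$ and no member of $\HH$ contains $\tau$. Either way, exactly one of the $k$ hyperplanes through $X$ contains $w$.

The members of $\HH$ containing $w$ form a $C$-orbit of length $|\X|/r$. Let $C_1$ be the stabiliser of one of them. It is transitive on the $r$ members of $\X$ in that hyperplane. If all $C$-orbits on $\HH$ had length $|\X|/r$, then $C_1$ would fix $\HH$, and hence $\X$, elementwise. So $k=3$, and the other hyperplanes form one orbit of length $2|\X|/r$. The subgroup of index $2$ in $C_1$ now acts trivially on $\X$, whence $r=2$.

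Thus $\X$ and $\HH$ are the vertices and edges of a connected edge-transitive cubic circulant $Y$. It is well known that then $Y\cong K_4$ or $K_{3,3}$ (see \cite[Lemma~2.2]{K}). The map $x\mapsto\{H\in\HH:x\notin H\}$ embeds $\bar N$ equivariantly in the cycle space of $Y$. So $C_\X$ centralises $\bar N$.

For $K_4$ we get $|\bar N|=8$. For $K_{3,3}$, the group induced by $G$ contains $\Z_3^2$, which fixes no non-zero vector of the cycle space. So $\dim\bar N$ is even, and $|\bar N|=16$.

\step{Case 2. $|Z|$ is even.}

Let $f$ be the form \eqref{form}, and let $J$ be the space of singular vectors in the radical of its polar form. As $f\ne0$, we have $J+X_\al\ne\bar N$. So $J=0$ or $J=\la\tau\ra$. A totally singular subspace of $\bar N/J$ has at most half its dimension. Hence $\dim\bar N\le4$, and equality implies that $f$ is hyperbolic.

Suppose that $\dim\bar N=3$. Then $f$ is equivalent to $x_1x_2$ or $x_1x_2+x_3^2$. The vector $w$ is non-singular and is not fixed by $G$. For both forms, every isometry fixing such a vector has order at most $2$. So $|\X|=2$, and $X_\al+X_\be$ is an invariant subgroup of order $4$ that is intransitive on a block. This is impossible.

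So $f$ is hyperbolic of dimension $4$, $|Z_2|=2$, and $N\cong2^{1+4}_+$. The members of $\X$ have zero intersection, so two of them, say $X_1$ and $X_2$, are complementary. Write $w=x_1+x_2$ with $x_i\in X_i$. Then $x_1,x_2$ are not orthogonal. The group $C_\X$ fixes $x_1$, $x_2$, $X_1\cap x_2^\perp$ and $X_2\cap x_1^\perp$, so it centralises $\bar N$. As $\rho$ fixes $w$, it follows that $|\X|\in\{2,3,6\}$.

Above each $X\in\X$ lie four groups $N_\ga$. The group $C_\X$ induces inner automorphisms of $N$, so it does not permute these four cyclically. By Proposition~\ref{cyc}, $|\bO|=4|\X|$, and row 6 holds.
\end{proof}

\begin{lem}\label{tetra}
Suppose that $|\bar N|=4$, that $\rho$ does not centralise $\bar N$, and that the kernel of $\bar K$ on $\B$ is larger than $\bar N$. Then row $3$ of Table~1 holds, or there is a Paley subgroup with parameter $3$ whose orbits on $\bO$ form $\B$.
\end{lem}
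\begin{proof}
The element $\rho$ fixes $w$ and $G$ does not. So $\rho$ induces a transposition on $\bar N$, and $G$ induces $S_3$. The kernel modulo $\bar N$ is a non-trivial normal subgroup of this $S_3$. Hence the kernel contains an invariant subgroup $\bar A\cong A_4$. Let $A$ be its full preimage in $K$.

Then $A'\cong\Z_2^2$ or $Q_8$, and each group $A'A_\ga$ is $A_4$ or $\SL(2,3)$. It depends only on the $A$-orbit of $\ga$, so $C$ permutes these groups transitively. They correspond to subgroups of order $3$ of $A/A'$ outside the image of $Z$. There is one such subgroup if $3\nmid|Z|$. Otherwise there are three. Since $\rho$ centralises $Z$ and inverts $A/A'Z$, it then fixes one and interchanges the other two.

If $A'A_\ga$ is independent of $\ga$, it is normal in $G$, with orbits of length $4$ or $8$. By Lemma~\ref{basic}(3) it is a Paley subgroup.

Otherwise $A'A_\ga$ takes two values, and the third group $R$ is normal and semiregular. The map $\ga\mapsto(\bar A_\ga,A'A_\ga)$ is onto a product of sets of sizes $4$ and $2$, on which $C$ is intransitive. So $h=4$ and row 3 holds.
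\end{proof}

\begin{lem}\label{four+}
Suppose that there is no component of $K$ and no Paley subgroup. If an admissible system $\B$ exists, then Theorem~\ref{main}(d) holds.
\end{lem}
\begin{proof}
Suppose first that $|\B|=1$. Then $\bar K$ is the Klein group. So $K$ is regular and nilpotent, and has more than one cyclic subgroup of index $2$. The list of $2$-groups with a cyclic maximal subgroup gives row 1. Now let $|\B|>1$.

\step{Step 1. If $\la c\ra\le\bar C$ is the stabiliser of a minimal block of the $G$-set $\B$, then $c$ does not centralise $\bar N$.}

Otherwise $\bar M=\la c^G\ra$ centralises $\bar N$, and its kernel on $\B$ lies in $\bar N$. By Lemma~\ref{up}, the block has size $k\in\{2,4\}$, and $c^k=w$. If $k=2$, the squares in $\la c\ra\bar N$ form the invariant subgroup $\la w\ra$, which is impossible.

Let $k=4$ and $g\in G$. The group $\bar M$ maps to a direct power of $S_3$, in which $c$ and $c^g$ are transpositions in every coordinate. Their product has odd order there, so their images are conjugate under $\bar M$. Multiplying $g$ by a preimage of an element of $\bar M$ does not change $w^g$, so we may assume that the images are equal. Two $4$-cycles with the same image in $S_3$ have the same square. Hence $(c^g)^2\in c^2\bar N$, and $w^g=w$. Again $\la w\ra$ is invariant, a contradiction.

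\step{Step 2. Reduction to $|\bar N|=4$ and $k=4$.}

If $|\bar N|>4$, then Lemma~\ref{four} and Step 1 show that the map $\B\to\X$ is bijective. So row 6 or 9 holds.

Let $|\bar N|=4$, and take $c$ as in Step 1, with blocks of size $k$. Then $c$ and $\rho$ induce a transposition on $\bar N$. So $k$ is even, $|\B|/k$ is odd, and $\bar M=\la c^G\ra$ induces $S_3$ on $\bar N$. By Lemma~\ref{tetra} we may assume that the kernel of $\bar K$ on $\B$ is $\bar N$.

If $k=2$, then $\la c\ra\bar N$ is invariant and induces a normal subgroup of order $2$ in $S_3$, which is absurd. An almost simple local group is excluded by the lifting argument, since a perfect group acts trivially on $\bar N$. So $k=4$.

If $|Z|$ were even, then \eqref{form} would give $N\cong Q_8$. But $c^4=w$ acts non-trivially on $Q_8$, while $\aut(Q_8)$ has no element of order $8$. So $|Z|$ is odd.

\step{Step 3. Row $8$ holds.}

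Let $\bar P$ consist of the elements of $\bar K$ that act as an element of the Klein group on each of the chosen minimal blocks of $\B$. It is an invariant $2$-group, so it centralises $\bar N$. Apply the notation preceding Lemma~\ref{S4} to $V=\bar P/\bar N$. The resulting set $\X$ has odd size. Squaring and commutation give equivariant maps $f:V\to\bar N$ and $b:V\times V\to\bar N$. Both vanish on each member of $\X$, and $f(c^2)=w$.

Suppose that $X_1,X_2,X_3\in\X$ are distinct. Then $b\ne0$, and by Lemma~\ref{lin}, $X_3$ is the graph of an $\bar M$-isomorphism $\phi:X_1\to X_2$. The map $(x,y)\mapsto b(x,\phi(y))$ is alternating on the plane $X_1$. Its image is an $\bar M$-invariant subgroup of $\bar N$ of order at most $2$, so it is trivial. Then $b=0$, a contradiction.

So $|\X|=1$ and $|\bar P|=16$. The subgroup $\bar P'$ is invariant of order at most $2$, hence trivial. The squares in $\bar P$ form $\bar N$. Thus $\bar P\cong\Z_4^2$. The odd part of $\bar C$ fixes $w$, so it centralises $\bar N$ and therefore $\bar P$. Corollary~\ref{odd} gives $|\bO|=16$.
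\end{proof}

\begin{lem}\label{aff}
Suppose that $K$ has no component, and that $\bO$ has a minimal block system $\B$ with affine local group of degree $8$ or $16$. Then row $7$ or $8$ of Table~1 holds.
\end{lem}
\begin{proof}
Let $M$ be the kernel of $K$ on $\B$, and let $\la c\ra=\bar C\cap\bar M$. Let $\bar N$ consist of the elements of $\bar M$ acting as translations on all blocks. A minimal invariant subgroup of $\bar M$ lies in $\bar N$, so $\bar N$ is transitive on each block.

The translation group of each block is an irreducible $\bar M$-module. In degree $8$ this holds because $\bar M$ induces $\AGL(3,2)$. In degree $16$, the element $c$ has order $8$, so its linear part is a single Jordan block. The module is then indecomposable, and it is semisimple by Clifford's theorem. Therefore $\bar N$ is a direct sum of some of these modules, and the $\bar N_\ga$ are maximal submodules.

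\step{Case 1. The degree is $16$.}

The vector $w=c^4\in\bar N$ is fixed by $c$, and all Jordan blocks of $c$ on $\bar N$ have size $4$. So $w=y+y^{c^2}$, where $y=x+x^c$ for some $x$. If $|Z|$ is even, then the form \eqref{form} and its polar form $b$ satisfy
$$
1=f(w)=b(y,y^{c^2})=b(x,x^c)+b(x,x^{c^3})=0.
$$
So $|Z|$ is odd, and $\bar N\cong\Z_2^4$ is semiregular by Lemma~\ref{basic}.

The centraliser of $c$ in $\GL(4,2)$ has exponent $4$. Hence $|\B|=|\bar C:\la c\ra|$ is odd, and the odd part of $\bar C$ centralises $\bar N$. Corollary~\ref{odd} gives row 8.

\step{Case 2. The degree is $8$ and $\bar N_\al\ne\bar N_\be$.}

Here $N=Z_2N_\al N_\be$. If $N$ is abelian, then $M=ZNM_\ga$ normalises each $N_\ga$. So $[N,M]=N_\al N_\be$ is normal in $G$, which gives twins.

Hence $N$ is non-abelian. By Lemma~\ref{lin}, $\bar N=\bar N_\al\oplus\bar N_\be$. The summands are dual $3$-dimensional modules for $\GL(3,2)$, so they are not isomorphic and are the only maximal submodules. The groups $N_\ga$ thus generate $R\cong2^{1+6}_+$ and form two $R$-classes of size $8$. The stabiliser of a class acts on it within $\AGL(3,2)$, which has no $8$-cycle. Proposition~\ref{cyc} gives row 7.

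\step{Case 3. The degree is $8$ and $\bar N$ is semiregular.}

We derive a contradiction. Now $\bar M\cong\AGL(3,2)$ and $M_\ga\cong\GL(3,2)$. The module $\bar N$ carries no non-zero invariant alternating or quadratic form. So $E=[N,M]$ is elementary abelian of order $8$ or $16$, and $E=[E,M]$. The group $L=M'=E\rtimes M_\al$ is normal in $G$. On the block of $\B$ containing $\be^Z$, the group $L_\al$ has a fixed point or is transitive.

If $|E|=8$, the first possibility is excluded by Lemma~\ref{basic}(1),(3), and the second by Lemma~\ref{basic}(2).

Let $|E|=16$. Then $L_\al$ is transitive on $E\setminus\la z\ra$. Otherwise $E$ would be a quotient of the permutation module of degree $7$, whose only trivial composition factor is a direct summand. Suppose that $L_\al$ has a fixed point on the block. Then it fixes two vertices of $\be^L$ and is transitive on the other $14$. These include $\be$ and $\be^z$, contradicting Lemma~\ref{ker}.

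So $L_\al$ is transitive on the block. As there are no twins, the set $O$ of neighbours of $\al$ in $\be^L$ is a transversal to the $\la z\ra$-orbits. Identify $\be^L$ with $E$. The number $|O\cap Ox|$ is $8$ for $x=1$, is $0$ for $x=z$, and is constant on the other $x\in E$. A character $\chi$ of $E$ with $\chi(z)=-1$ then satisfies $\chi(O)^2=8$. This is impossible, because $\chi(O)$ is an integer.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

By Corollary~\ref{spor}, we may assume that every component of $K$ is a Paley subgroup.

\begin{lem}\label{paley}
If there is a Paley subgroup $L$, then Theorem~\ref{main} holds.
\end{lem}
\begin{proof}
Let $q$ be the parameter of $L$ and $\Delta$ the projective line. By Lemma~\ref{det} and Proposition~\ref{cyc}, $|Z|$ is even and $\bO=\Delta\times\Om'$, where $\Om'=\bO/L$. The group $C$ is transitive on $\Om'$. If $|\Om'|=1$, then (c) holds.

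Otherwise $C$ is also transitive on $\Delta$. Identify $\bO$ with $\Z_{q+1}\times\Z_s$ so that $\rho$ adds $(1,1)$. Then $\gcd(q+1,s)=2$, and the $C$-orbit of $(x,y)$ is determined by the parity of $x-y$.

Let $B$ be a minimal block of $\Om'$. The sets $\{\delta\}\times B$ and their images form a minimal block system $\B$ of $\bO$. It is non-cyclic, so $s/|B|$ is odd. By Theorem~\ref{JM}, the local group is almost simple or $|B|\in\{2,4\}$.

\step{Case 1. $|B|>2$.}

If the local group is almost simple, the lifting argument gives a second Paley subgroup whose orbits on $\bO$ form $\B$.

Let $|B|=4$. The stabiliser of $B$ in $C$ induces a $4$-cycle on $B$. In the notation of Lemma~\ref{four}, it lies in $C_\X$ and does not centralise $\bar N$. So $|\bar N|=4$. The normal closure of this stabiliser induces $S_4$ on $B$ and a subgroup of $\PGL(2,q)$ on $\Delta$. Multiplying its commutators by elements of $L$, we see that the kernel of $\bar K$ on $\B$ induces at least $A_4$ on a block. By Lemma~\ref{tetra}, either (d) holds or there is again a second Paley subgroup with orbits $\B$.

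Let $\Delta'$ be the projective line of the second subgroup. Then $\bO$ maps onto $\Delta\times\Delta'$. Both factors have even size, so $C$ is intransitive on the product. Proposition~\ref{cyc} gives (c).

\step{Case 2. $|B|=2$.}

Now $\B=\T$ and $s/2$ is odd. Let $\bar N$ be the kernel of $\bar K$ on $\T$. It meets $\bar L$ trivially, and $L$ is generated by elements of odd order. So $L$ centralises $N$, and $\ga\mapsto N_\ga$ factors through $\Om'$.

If $|\bar N|\le2$, put $m=1$. Otherwise Lemma~\ref{two}(1) holds, since $4\nmid s$ and $|\bO|\ne6$, and this defines $m$. In both cases $\Om'/\la\tau\ra$ maps onto a $G$-set of size $m$, and $\rho^m$ centralises $\bar N$.

Suppose that $s/2>m$. A fibre of this map contains a minimal block, of odd size $k$. This gives a minimal block of $\T$ whose stabiliser in $\bar C$ centralises $\bar N$. By Lemma~\ref{up}, some component has orbits of length $k$ on $\T$. But a Paley subgroup is $2$-transitive of even degree on its orbits in $\bO$, a contradiction. So $s=2m$ and $h=m(q+1)$, and (b) or (c) holds.
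\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{paley}, we may assume that there is no Paley subgroup and no component. By Theorem~\ref{JM} and the lifting argument, each minimal block system of $\bO$ has an affine local group of degree $2$, $4$, $8$ or $16$. Lemmas~\ref{four+} and~\ref{aff} deal with the last three. So we may assume that $\T$ is the only minimal block system. Let $\bar N$ be the kernel of $\bar K$ on $\T$.

\step{Case 1. $|\bar N|>2$.}

Apply Lemma~\ref{two}. In case (3) of that lemma, the fibres of $\ga\mapsto N_\ga$ in $\bO$ contain no block of $\T$, so they are single points. Then $|\bO|=4$ and $\bar K$ is regular, contradicting $|\bar N|>2$. Case (2) gives (d). So assume that case (1) holds.

Let $D_0$ be maximal subject to $Z\le D_0\le\la\rho^m\ra$ and $A:=D_0W\lhd G$. The group $A$ is abelian and $A^2=D_0^2$, so $|D_0:Z|\le2$. Its orbits have length $2|D_0|$. Hence $A_\ga=W_\ga$ and $A=D_0\times A_\al A_\be$. To obtain (b), it remains to show that $D_0=\la\rho^m\ra$.

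Suppose not. Then $\Om/A$ has a minimal block inside a fibre of $\ga\mapsto W_\ga$. Its stabiliser $D$ in $C$ lies in $\la\rho^m\ra$, so $M=\la D^G\ra A$ centralises $A$.

An element $x$ of the kernel of $M$ on $\Om/A$ acts on each $A$-orbit as an element of $A$. By Lemma~\ref{ker}, $x^2\in D_0^2$. After multiplying $x$ by an element of $D_0$, we have $x^2=1$. Then $x$ acts on each $A$-orbit as an element of $W$, so it fixes every block of $\T$ and lies in $W$. Thus the kernel is $A$.

By Lemma~\ref{up}, the block has size $2$ or $4$. Size $2$ gives $DW\lhd G$, against the maximality of $D_0$. Size $4$ gives a Paley subgroup by Lemma~\ref{S4}. So (b) holds.

\step{Case 2. $\bar N\le\la\tau\ra$.}

Take a minimal block system of $\T$, with block stabiliser $\la c\ra\le\bar C$, and put $\bar M=\la c^G\ra$. By Lemma~\ref{up}, $c$ has order $2$ or $4$. If it has order $2$, then $\bar M=\la w,\tau\ra$, since $\la w\ra$ is not invariant. The orbits of $\bar M$ form an admissible system, and Lemma~\ref{four+} gives (d).

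We finish by excluding order $4$. Put $\bar P=O_2(\bar M)$, and let $V$ be the group it induces on $\T$. Use the notation preceding Lemma~\ref{S4}. Squaring defines a $G$-invariant quadratic form $f:V\to\la\tau\ra$, which vanishes at $c^2$ and on each member of $\X$.

Suppose that $f=0$. Then $\bar P$ is elementary abelian. The group $\bar M/\bar P$ has a normal Sylow $3$-subgroup $O$, and $[\bar P,O]\cong V$ is invariant. Its quotient modules have even dimension, so its orbits on $\bO$ have length $4$ rather than $8$. These orbits contain no block of $\T$, a contradiction.

So $f\ne0$. As $f(c^2)=0$, the module $V$ is reducible. By Lemma~\ref{lin}, $V$ is hyperbolic of dimension $4$, and $\X$ is contained in one ruling. The singular vector $c^2$ lies in no member of $\X$, so $|\X|=2$. The element $\rho$ interchanges the two members and $c$ fixes them. Hence $c$ is an even power of $\bar\rho$. But $\rho$ preserves the rulings, so it acts on $V$ as an element of $S_3\times S_3$. Then $c$ has odd order on $V$, a contradiction.
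\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In parts (b) and (c) we have seen that $|Z|$ is even. If $Z=1$, then only rows 1, 4, 8 and 9 remain. Row 1 then gives $K_4$ or $K_{2,2}$, which fall under (a). This proves (1). If $n$ is odd, only row 4 with $R\cong A_5$ and row 5 remain. In both, $RZ=R\times Z$ is transitive.
\end{proof}

\section{Examples}\label{sec:ex}

The following graphs illustrate Theorem~\ref{main}. They are not used in its proof.

\step{Part (b).} If $S$ is a group of units of $\Z_n$ contained in $1+m\Z_n$, then $\PX(n,m,S)$ is edge-transitive under $\rho$, the $\sigma_i$ and multiplication by $S$. The choice $S=\{1\}$ gives tetravalent Praeger--Xu graphs.

\step{Part (c).} Identify $\F_q^2$ with $\F_{q^2}$, and let $s$ be a primitive element. For $q\equiv1\pmod4$, join $x,y\in\Lambda_q$ when $\det(x,y)$ is a non-zero square, and let $\rho$ multiply by $s^2$. For $q\equiv3\pmod4$, join $(x,0)$ to $(y,1)$ in $\Lambda_q\times\Z_2$ under the same condition, and put $(x,i)^\rho=(sx,i+1)$. These are known covers of $K_{q+1}$. The smallest are the icosahedron and the M\"obius--Kantor graph.

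\step{Rows 7 and 10.} For $q\equiv3\pmod 4$, add the edges $\{(x,0),(x,1)\}$ to the last graph. The result is the Hadamard graph of the Paley matrix, and it still admits $\rho$. For $q=7$ and $q=11$ it is distance-transitive (see \cite{BCN}), on $32$ and $48$ vertices.

\step{Row 1.} Take the Cayley graph of $\F_4\times\Z_7$ with connection set $\{\pm(\omega^i,2^i):i\in\Z_3\}$, where $\omega$ generates $\F_4^*$.

\step{Row 2.} Let $R=\la x_1,x_2,x_3\ra$ be generated by the Pauli matrices, and let $t$ of order $3$ permute them cyclically. Let $R\rtimes\la t\ra$ act on the $24$ cosets of $\al=\la x_1\ra$. Put $\rho=it$, where $i$ generates $Z(R)$, and take the orbit of $\{\al,\al^\rho\}$.

\step{Row 5.} Let $G=\PSL(3,2)\times\Z_3$ act on the $42$ cosets of the graph of an epimorphism $A_4\to\Z_3$, and let $C\cong\Z_{21}$. There are three suborbits of length $12$, and one of them is self-paired. It defines a threefold cover of $K_7[\overline K_2]$ without twins.

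\step{Row 6.} Take the graph of the $24$-cell, with $\rho$ a Coxeter element of the Weyl group of type $F_4$. Each vertex is adjacent to its image under $\rho^2$.

\end{document}
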